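\documentclass[a4paper,10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\SOn}{\mathrm{SO}(n)}
\newcommand{\On}{\mathrm{O}(n)}
\newcommand{\son}{\mathfrak{so}(n)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\sk}{\operatorname{skew}}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\title{Optimal Cram\'er--Rao bounds for synchronization of rotations\\ at every noise level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
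\maketitle

\begin{abstract}
In synchronization of rotations, unknown elements of $\SOn$ attached to the nodes of a graph must be recovered from noisy relative rotations along its edges. The Cram\'er--Rao bounds of Boumal, Singer, Absil and Blondel control the error by an effective resistance $\rho$. They concern unbiased estimators and isotropic noise, and they are asymptotic in the signal-to-noise ratio. We determine the best possible lower bound on the average and minimax risks in terms of $\rho$, for every $n$, every noise level, all estimators and all noise densities of finite Fisher information. The bound has an explicit formula. For $n\ge3$, it shows that the Cram\'er--Rao bound with its first curvature term holds without any remainder. For isotropic noise, we then study networks in which every edge carries a small potential drop. There, the error of any estimator asymptotically contains an independent Brownian motion on $\SOn$ run for time $\rho$, and this is optimal for each of the usual noise models. Replacing the resistors by diodes gives a non-asymptotic bound with the same exponential rate. Finally, on complete graphs, the Cram\'er--Rao bound is attained for Langevin noise with outliers whenever it tends to zero.

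\medskip\noindent
Synchronization of rotations, Cram\'er--Rao bounds, minimax risk, Fisher information, effective resistance, heat kernel, convolution theorem.

\noindent 2020 Math Subject Classification: 62C20, 62R30, 60B15, 94C15.
\end{abstract}

\section{Introduction}

To synchronize rotations is to estimate $R_1,\ldots,R_N\in\SOn$ when only noisy versions of some of the products $R_uR_v^\top$ are observed. The observed pairs are the edges of a graph. If some of the rotations, called anchors, are given, one seeks the others. Otherwise one seeks the relative rotations.

The problem arises in camera networks, sensor localization and cryo-EM imaging; see~\cite{BSAB,Singer}. In these applications most measurements may be outliers, or errors may build up along long chains of measurements. The final error then need not be small. This motivates lower bounds that hold at all noise levels and for all algorithms.

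\subsection{Previous work}

Barooah and Hespanha relate the error in synchronization of translations to effective resistance~\cite{BH}, and Howard et al.\ treat planar rotations~\cite{Howard}. Boumal, Singer, Absil and Blondel derive Cram\'er--Rao bounds (CRB's) on $\SOn$~\cite{BSAB}. Let $d=n(n-1)/2$, and let $\Lap_A$ be the Laplacian weighted by Fisher information, with the rows and columns of the anchors set to zero. For smooth, positive, isotropic noise densities and unbiased estimators, their main result is
\begin{equation}\label{eq:old}
\E\dist^2(R_i,\hat R_i)\ \ge\ d\rho+\text{curvature terms},\qquad \rho=d\,(\Lap_A^\dagger)_{ii},
\end{equation}
together with an anchor-free counterpart. Like the intrinsic CRB of Smith~\cite{Smith} on which it rests, \eqref{eq:old} is asymptotic in the signal-to-noise ratio (SNR). The curvature terms vanish for $n=2$, and the leading one is $-\rho^2/2$ for $n=3$. The case $n\ge4$ and the question of achievability are left open there. The CRB's on Lie groups of Bonnabel and Barrau~\cite{BB} and of Khan and Chirikjian~\cite{KC} avoid the Taylor truncation, but then involve the law of the estimator's own error.

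The van Trees inequality removes unbiasedness by averaging the risk~\cite{GL}. Versions exist for manifolds~\cite{Jupp}, for invariant models~\cite{Wahl} and for other losses~\cite{CO}; see~\cite{Young} for a recent sharpening. Gao and Zhang use it to find the asymptotic minimax risk of synchronization~\cite{GZ1,GZ2}, and Zhang shows that spectral methods attain this risk~\cite{Zhang}. These results concern additive Gaussian noise, Erd\H{o}s--R\'enyi graphs and vanishing error. At the other end of the range, Abbe et al.\ prove that weak recovery of planar rotations is impossible on the planar grid, and that recovery is possible at low noise in dimension three~\cite{AMMSS}; see also~\cite{GS}. Information percolation gives impossibility results on general graphs~\cite{AB}, in terms of connection probabilities.

We borrow several classical ideas. Optimizing Fisher information leads to ground states of Schr\"odinger operators~\cite{Bickel,Tsang}. Hayashi solves such problems on rank-one groups for trigonometric losses, by reduction to one dimension~\cite{Hayashi}. Theorem~\ref{thm:diode} is an analogue of the McBryan--Spencer bound for ferromagnets~\cite{MS}, whose proof by complex translations is unavailable for general densities. We use instead Nishimori's gauge symmetry (see~\cite{GS}) and a martingale. Theorem~\ref{thm:conv} is modeled on H\'ajek's convolution theorem~\cite{Hajek}, and its proof shorts level sets as in the Nash-Williams inequality~\cite{LP}. The estimator of Theorem~\ref{thm:ach} is a one-step estimator in the sense of Le Cam.

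\subsection{Contributions and outline}

Section~\ref{sec:model} states the problem. Risks are averaged over uniformly distributed rotations, so our lower bounds also hold for the minimax risk. Section~\ref{sec:phi} finds the least variance $\Phi_n(\rho)$ of a density on $\SOn$ with Fisher information $d/\rho$, and Section~\ref{sec:fisher} bounds the Fisher information of a posterior marginal.

Our first main result, in Section~\ref{sec:crb}, is that for every graph, all noise densities of finite Fisher information and every estimator,
\begin{equation}\label{eq:main1}
\E\dist^2(R_i,\hat R_i)\ \ge\ \Phi_n(\rho).
\end{equation}
Equality occurs for every $n\geq2$ and every $\rho>0$, so no larger function of $\rho$ is a valid bound. The function $\Phi_n$ is explicit and satisfies
\begin{align}
\Phi_n(\rho)&\ge d\rho\Big(1-\frac{n-2}{6}\rho\Big)&&\text{for all }\rho>0,\ n\ge3,\label{eq:exact}\\
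\Phi_n(\rho)&=\frac{d\rho}{1+(n-2)\rho/6}\,\big(1+O(e^{-3/\rho})\big)&&\text{as }\rho\to0,\ n\ge2.\label{eq:resum}
\end{align}
For $n=3$, the right-hand side of~\eqref{eq:exact} is exactly the curvature-corrected bound~\eqref{eq:old}. Formula~\eqref{eq:resum} sums the curvature terms of all orders.

Our second main result, in Section~\ref{sec:long}, concerns isotropic noise and uses one more parameter. Send a unit current from node $i$ to the anchors, and let $\eps$ be the largest potential drop across an edge. Then, uniformly over graphs, noise densities, estimators and $\rho\in(0,\infty)$,
\begin{equation}\label{eq:main2}
\E\dist^2(R_i,\hat R_i)\ \ge\ (1-o(1))\,\Theta_n(\rho)\qquad\text{as }\eps\to0,
\end{equation}
where $\Theta_n(t)$ is the variance of Brownian motion on $\SOn$ at time $t$. For the Frobenius loss and any $\eps$, we prove
\begin{equation}\label{eq:main3}
\E\|\hat R_i-R_i\|^2\ \ge\ 2n\Big(1-\big(1+\tfrac{n-1}{2}\,\eps\big)^{-\rho/(2\eps)}\Big).
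\end{equation}

Section~\ref{sec:comments} gives matching upper bounds. The CRB is asymptotically the minimax risk on complete graphs with Langevin noise and outliers, which is the setting of the experiments in~\cite{BSAB}. Moreover, \eqref{eq:main2} cannot be improved at any $\rho$, even when such a noise density is prescribed.

\paragraph{Notation.} $\|\cdot\|$ is the Frobenius norm. It defines the metric on $\SOn$, with geodesic distance $\dist$, and $|g|=\dist(I,g)$. $E_1,\ldots,E_d$ is an orthonormal basis of the Lie algebra $\son$, $\mu$ is the Haar probability measure, and $\sk(M)=(M-M^\top)/2$. We set $b=(n-2)/6$. Implicit constants may depend on $n$.

\section{Synchronization of rotations}\label{sec:model}

The measurement graph is finite and connected, with nodes $1,\ldots,N$. Parallel edges are allowed. Each edge $e=(u,v)$ has a fixed orientation and carries a measurement
\begin{equation}
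H_{uv}=Z_eR_uR_v^\top,\qquad H_{vu}=H_{uv}^\top .
\end{equation}
The Fisher information of a density $f$ with respect to $\mu$ is $J(f)=4\int\|\grad\sqrt f\|^2\dmu$ if $\sqrt f$ lies in the Sobolev space $H^1$, and is infinite otherwise. The functional $J$ is convex, and is invariant under translations and under conjugation by $\On$.

\begin{assumption}[independence and finite information]\label{as:ind}
The $Z_e$ are independent, with densities $f_e$ such that $J(f_e)\le w_e$, where $0<w_e<\infty$.
\end{assumption}
\begin{assumption}[isotropy]\label{as:iso}
Each $f_e$ is \emph{spectral}: $f_e(QZQ^\top)=f_e(Z)$ for all $Q\in\On$.
\end{assumption}
Assumption~\ref{as:ind} is in force throughout. The choice $w_e=J(f_e)$ gives the weights of~\cite{BSAB}. Assumption~\ref{as:iso} is used only from Section~\ref{sec:long} on.

Let $A\neq\emptyset$ be the set of anchors and fix $i\notin A$. Unless otherwise stated, $\E$ averages over the noise and over independent uniform rotations $R_v$, $v\notin A$. Estimators are arbitrary and may be randomized. Some averaging is needed, since a constant estimator is exact at one point.

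Under Assumption~\ref{as:iso}, the matrices
\begin{equation}\label{eq:W}
W_{uv}=R_u^\top H_{uv}R_v
\end{equation}
attached to distinct edges are independent, have densities $f_e$, and are independent of the rotations. This holds for either orientation, because $Z^\top$ is conjugate to $Z$ in $\On$. In particular, an estimator that commutes with the substitutions $H_{uv}\mapsto g_uH_{uv}g_v^\top$, where $g=I$ on $A$, has constant risk. For such estimators our bounds hold at each value of the parameter.

Let $q_t$ be the heat kernel of $\frac12\Delta$ on $\SOn$, with $q_\infty\equiv1$. The density $f_e*q_t$ is smooth and positive, is spectral if $f_e$ is, satisfies $J(f_e*q_t)\le J(f_e)$, and tends to $f_e$ in $L^1$ as $t\to0$. All our losses are bounded, so \emph{it suffices to prove the non-asymptotic bounds for smooth positive densities}. For these, define the score $s_e(Z)\in\son$ by
\[
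\langle s_e(Z),X\rangle=\tfrac{\mathrm d}{\mathrm dt}\log f_e(Ze^{tX})\big|_{t=0}.
\]
Then $\E s_e(Z_e)=0$ and $\E\|s_e(Z_e)\|^2=J(f_e)$. A quadratic form on $\son$ that is invariant under conjugation by $\On$ is a multiple of $\|\cdot\|^2$, as one sees using signed permutation matrices. Under Assumption~\ref{as:iso}, the score therefore has covariance $J(f_e)I_d/d$, as shown in~\cite{BSAB}.

View the graph as an electrical network with conductances $c_e=w_e/d$; see~\cite[Ch.~2]{LP}. Let $\Lap$ be the Laplacian with weights $w_e$. The $i$th column $h$ of $d\,\Lap_A^\dagger$ is the potential of a unit current from $i$ to $A$. It vanishes on $A$, and $0\le h\le h_i=\rho$. For a function $U$ on the nodes, write $\nabla_eU=U_v-U_u$, and let $\partial\{U>s\}$ be the set of edges with exactly one endpoint in $\{U>s\}$. Then
\begin{equation}\label{eq:network}
\sum_ec_e|\nabla_eh|^2=\rho,\qquad \sum_{e\in\partial\{h>s\}}c_e|\nabla_eh|=1\quad(0\le s<\rho).
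\end{equation}
We set $\eps=\max_e|\nabla_eh|$. Thus $\eps\le\rho$ and $\eps\le\max_e1/c_e$.

\section{Fisher information and variance on $\SOn$}\label{sec:phi}

In $\mathbb R^d$, a density with Fisher information $d/\rho$ has variance at least $d\rho$, with equality for a Gaussian. We need the exact counterpart on $\SOn$.

\begin{definition}[least variance]
For $j\ge0$, let $\varphi(j)$ be the infimum of $\int|g|^2f\dmu$ over densities with $J(f)\le j$. Set $\Phi_n(\rho)=\varphi(d/\rho)$.
\end{definition}

\begin{lemma}\label{lem:phi}
The function $\varphi$ is convex and strictly decreasing. The infimum is attained by a spectral density with $J(f)=j$.
\end{lemma}
\begin{proof}
Convexity follows from that of $J$, and attainment from Rellich's theorem applied to $\sqrt f$. Hence $\varphi>0$. Since $\varphi$ is convex, nonincreasing and tends to zero at infinity, it is strictly decreasing. Every minimizer therefore has $J(f)=j$. Averaging a minimizer over conjugations by $\On$ gives a spectral one.
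\end{proof}

Put $a=\pi\sqrt2$. For $\sigma>0$, let $\lambda_0(\sigma)<\lambda_1(\sigma)<\cdots$ be the eigenvalues of
\[
L_\sigma=-4\sigma^2\frac{\mathrm d^2}{\mathrm dx^2}+x^2\quad\text{on }[-a,a],\text{ with Neumann boundary conditions.}
\]
Let $\mathcal K_n$ be the set of integers $0\le k\le n-2$ with the same parity as $n$.

\begin{theorem}[the function $\Phi_n$]\label{thm:phi}
For all $n\ge2$ and $\rho>0$,
\begin{equation}\label{eq:formula}
\Phi_n(\rho)=\max_{\sigma>0}\Big\{\sum_{k\in\mathcal K_n}\lambda_k(\sigma)-d\sigma^2\Big(\frac1\rho+b\Big)\Big\}.
\end{equation}
Moreover, \eqref{eq:exact} and \eqref{eq:resum} hold, and $\Phi_2(\rho)<\rho$ for all $\rho>0$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:formula} for~\eqref{eq:formula} and Appendix~\ref{app:curv} for the other claims.
\end{proof}

As $\rho\to\infty$, $\Phi_n(\rho)$ tends to the risk $V_n=\int|g|^2\dmu$ of a random guess, and the gap is of order $\rho^{-1/2}$. Indeed, the Poincar\'e inequality gives $\|f-1\|_{L^1}=O(\sqrt{J(f)})$, and the densities $1-t(|g|^2-V_n)$ with small $t$ achieve that order.

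\section{The Fisher information for synchronization}\label{sec:fisher}

Without isotropy, the Fisher information matrix depends on the unknown rotations. We need only a trace, which does not.

\begin{lemma}\label{lem:post}
Suppose that the $f_e$ are smooth and positive. Let $f^H$ be the conditional density of $R_i$ given the measurements. Then $\E J(f^H)\le d/\rho$.
\end{lemma}
\begin{proof}
The joint density of the measurements and the unknown rotations is $P=\prod_ef_e(H_{uv}R_vR_u^\top)$. For $X\in\son$, consider the flow $R_v\mapsto R_v\exp(th_vX/\rho)$. It fixes the anchors. The derivative of $\log P$ along it is
\[
S_X=\frac1\rho\sum_{e=(u,v)}\nabla_eh\,\langle s_e(Z_e),R_uXR_u^\top\rangle .
\]
Given the rotations, the terms are independent and centered, and $(R_uE_kR_u^\top)_k$ is an orthonormal basis. By~\eqref{eq:network},
\[
\sum_k\E S_{E_k}^2=\rho^{-2}\sum_eJ(f_e)|\nabla_eh|^2\le d/\rho.
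\]
Integrate $PS_X$ over the unknown rotations other than $R_i$. The derivatives in those variables integrate to zero, by invariance of $\mu$. Since $h_i=\rho$, we obtain
\[
\tfrac{\mathrm d}{\mathrm dt}\log f^H(R_ie^{tX})\big|_{t=0}=\E[S_X\mid H,R_i].
\]
Square, sum over $X=E_k$ and apply Jensen's inequality.
\end{proof}

\section{Cram\'er--Rao bounds for synchronization}\label{sec:crb}

\subsection{Anchored synchronization}

\begin{theorem}[optimal anchored CRB]\label{thm:main}
Under Assumption~\ref{as:ind}, every estimator satisfies
\[
\E\dist^2(R_i,\hat R_i)\ge\Phi_n(\rho),\qquad\rho=d\,(\Lap_A^\dagger)_{ii}.
\]
Conversely, for every $n\ge2$, $N\ge2$ and $\rho>0$, there is a problem with spectral densities and $w_e=J(f_e)$ in which every unknown node has resistance $\rho$ and an unbiased estimator has constant risk $\Phi_n(\rho)$ at each of them.
\end{theorem}
\begin{proof}
We may take the densities smooth and positive. Translating $f^H$ by $\hat R_i^\top$ shows that the conditional risk given $H$ is at least $\varphi(J(f^H))$. By Lemmas~\ref{lem:phi} and~\ref{lem:post},
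\[
\E\dist^2(R_i,\hat R_i)\ge\E\varphi(J(f^H))\ge\varphi(\E J(f^H))\ge\varphi(d/\rho).
\]
For the converse, take a star whose center $o$ is the anchor. Give each edge the density of Lemma~\ref{lem:phi} with $j=d/\rho$. The estimator $\hat R_i=H_{io}R_o=Z_{io}R_i$ has risk $\Phi_n(\rho)$. It is unbiased, in the sense that $\E\log(R_i^\top\hat R_i)=0$ for each $R_i$, because $Z_{io}$ and $Z_{io}^\top$ have the same law.
\end{proof}

Summing over $i$ bounds the total risk, again with equality on stars. By~\eqref{eq:exact}, for $n\ge3$ the bound with one curvature term needs no restriction on the SNR. For $n=2$ the situation differs. Since $\Phi_2(\rho)<\rho$, the flat bound~\eqref{eq:old} is violated by an unbiased estimator at every SNR, though by~\eqref{eq:resum} the margin is exponentially small.

\subsection{Anchor-free synchronization}

Suppose now that there are no anchors and that all $N$ rotations are uniform. Set $\rho_{ij}=d\,(\Lap^\dagger_{ii}+\Lap^\dagger_{jj}-2\Lap^\dagger_{ij})$, the effective resistance between $i$ and $j$.

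\begin{theorem}[anchor-free CRB]\label{thm:free}
Under Assumption~\ref{as:ind}, every estimator $\hat T$ of $R_iR_j^\top$ satisfies $\E\dist^2(R_iR_j^\top,\hat T)\ge\Phi_n(\rho_{ij})$, and no larger function of $\rho_{ij}$ is a valid bound. Every estimator of all the rotations satisfies
\begin{equation}\label{eq:total}
\E\min_{Q\in\SOn}\sum_{i=1}^N\dist^2(R_i,\hat R_iQ)\ \ge\ \frac1N\sum_{i<j}\Phi_n(\rho_{ij}).
\end{equation}
\end{theorem}
\begin{proof}
The rotations $R_vR_j^\top$, $v\ne j$, are independent and uniform, and they generate the same measurements with $j$ anchored at $I$. The first claim thus follows from Theorem~\ref{thm:main}.

For~\eqref{eq:total}, take a minimizing $Q$ and write $\hat R_iQ=R_ie^{\Omega_i}$ with $\|\Omega_i\|=\dist(R_i,\hat R_iQ)$. The exponential map is $1$-Lipschitz, since its differential at $\Omega$ is $X\mapsto\int_0^1e^{s\Omega}Xe^{(1-s)\Omega}\,\mathrm ds$. Hence
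\[
\sum_{i<j}\dist^2(R_iR_j^\top,\hat R_i\hat R_j^\top)=\sum_{i<j}\dist^2(e^{\Omega_i},e^{\Omega_j})\le\sum_{i<j}\|\Omega_i-\Omega_j\|^2\le N\sum_i\|\Omega_i\|^2 .
\]
Take expectations and apply the first claim.
\end{proof}

Since $\sum_{i<j}\rho_{ij}=dN\trace\Lap^\dagger$, for $n\ge3$ the right-hand side of~\eqref{eq:total} is at least $(1-b\max\rho_{ij})\,d^2\trace\Lap^\dagger$. Anchoring at $j$ also transfers all the results below to relative rotations.

\section{Bounds for long networks}\label{sec:long}

Equality in Theorem~\ref{thm:main} was obtained with the whole resistance on one edge. When the resistance accumulates over many edges, the error approaches that of a random guess much faster than $\rho^{-1/2}$. Assumption~\ref{as:iso} is in force from now on.

Let $\Pi$ be a unitary representation of $\SOn$ with $\sum_k\mathrm d\Pi(E_k)^2=-C_\Pi I$ for some $C_\Pi>0$. Every nontrivial irreducible representation has this property. So does $\Pi(g)=g$, with $C_\Pi=(n-1)/2$. Recall that $\int\Pi\,q_t\dmu=e^{-C_\Pi t/2}I$.

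\subsection{An exponential bound}

Replace each resistor by a symmetric diode, which carries the current $c_e(e^x-1)$ under a voltage $x\geq 0$. The next theorem says that correlations decay exponentially in the voltage needed to drive the current $C_\Pi$ through this network.

\begin{theorem}[diode bound]\label{thm:diode}
Let $U$ map the nodes to $[0,T]$, with $U=0$ on $A$ and $U_i=T$. Suppose that
\begin{equation}\label{eq:diode}
\sum_{e\in\partial\{U>s\}}c_e\big(e^{|\nabla_eU|}-1\big)\le C_\Pi\qquad(0\le s<T).
\end{equation}
Then every estimator satisfies $\|\E\,\Pi(R_i^\top\hat R_i)\|^2\le e^{-T}\dim\Pi$. In particular,
\begin{equation}\label{eq:decay}
\|\E\,\Pi(R_i^\top\hat R_i)\|^2\le(1+C_\Pi\eps)^{-\rho/\eps}\dim\Pi,
\end{equation}
and \eqref{eq:main3} holds.
\end{theorem}
\begin{proof}
Take the densities smooth and positive. With $W$ as in~\eqref{eq:W}, let $\Psi(W)=\E[\Pi(R_i^\top\hat R_i)\mid W]$. This is an integral over the unknown rotations, in which $H_{uv}=R_uW_{uv}R_v^\top$. If $g_v\in\SOn$ and $g=I$ on $A$, the change of variables $R_v\mapsto R_vg_v$ gives
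\begin{equation}\label{eq:gauge}
\Psi\big((g_uW_{uv}g_v^\top)\big)=\Pi(g_i)\Psi(W).
\end{equation}

Let $t_e$ be the larger of the values of $U$ at the endpoints of $e$. Reveal the $W_e$ one at a time, in order of increasing $t_e$. Let $D_e$ be the corresponding martingale differences of $\Psi$, and let $\beta_e=\E\|D_e\|^2$. Let $\F_s$ be generated by the $W_e$ with $t_e\le s$, and put $\Psi_s=\E[\Psi\mid\F_s]$. Then
\begin{equation}\label{eq:M}
M(s):=\E\|\Psi_s\|^2=\|\E\Psi\|^2+\sum_{t_e\le s}\beta_e .
\end{equation}

Fix $s\in[0,T)$, and orient the edges of $\partial=\partial\{U>s\}$ away from $\{U>s\}$. Apply~\eqref{eq:gauge} with $g_v=\exp(rE_k)$ if $U_v>s$ and $g_v=I$ otherwise. The variables generating $\F_s$ are unchanged. Those inside $\{U>s\}$ are conjugated, which preserves their law. Those on $\partial$ are translated. Taking the conditional expectation given $\F_s$ and differentiating at $r=0$, we get
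\[
-\mathrm d\Pi(E_k)\Psi_s=\sum_{e\in\partial}\E\big[\Psi\,\langle s_e(W_e),E_k\rangle\mid\F_s\big]=\sum_{e\in\partial}\E\big[D_e\,\langle s_e(W_e),E_k\rangle\mid\F_s\big].
\]
The second equality holds because $s_e(W_e)$ is centered and independent of the earlier variables, and is orthogonal to the later martingale differences.

The $d$ coordinates of $s_e(W_e)$ are uncorrelated, have variance at most $c_e$, and are independent of $\F_s$. Bessel's inequality gives
\[
\sum_k\E\big\|\E[D_e\langle s_e(W_e),E_k\rangle\mid\F_s]\big\|^2\le c_e\beta_e .
\]
Also $\sum_k\|\mathrm d\Pi(E_k)\Psi_s\|^2=C_\Pi\|\Psi_s\|^2$. By the triangle inequality, $\sqrt{C_\Pi M(s)}\le\sum_{e\in\partial}\sqrt{c_e\beta_e}$. The Cauchy--Schwarz inequality and~\eqref{eq:diode} then yield
\[
M(s)\le\sum_{e\in\partial\{U>s\}}\frac{\beta_e}{e^{|\nabla_eU|}-1}.
\]
The edge $e$ appears on the right exactly when $t_e-|\nabla_eU|\le s<t_e$. Multiply by $e^{-s}$, integrate over $[0,T)$ and use~\eqref{eq:M}:
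\[
(1-e^{-T})\|\E\Psi\|^2+\sum_e\beta_e(e^{-t_e}-e^{-T})\le\sum_e\beta_ee^{-t_e}.
\]
That is, $\|\E\Psi\|^2\le e^{-T}\E\|\Psi\|^2\le e^{-T}\dim\Pi$.

For~\eqref{eq:decay}, take $U=\theta h$ with $e^{\theta\eps}=1+C_\Pi\eps$. By convexity $e^{\theta x}-1\le C_\Pi x$ on $[0,\eps]$, so~\eqref{eq:diode} follows from~\eqref{eq:network}. Finally, \eqref{eq:main3} follows from the case $\Pi(g)=g$, since $\|\hat R_i-R_i\|^2=2n-2\trace(R_i^\top\hat R_i)$.
\end{proof}

\subsection{A convolution theorem}

As $\eps\to0$, the right-hand side of~\eqref{eq:decay} tends to the value given by the heat kernel $q_\rho$. A stronger statement holds for the whole law of the error. Define
\[
\Theta_n(t)=\min_{Q\in\SOn}\int\dist^2(Q,g)\,q_t(g)\dmu(g).
\]
This function is positive and continuous on $(0,\infty]$, and tends to $V_n$ exponentially fast. The Ricci curvature of $\SOn$ is nonnegative, so Laplacian comparison gives $\Theta_n(t)\le dt$.

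\begin{theorem}[convolution]\label{thm:conv}
Consider any sequence of problems and estimators with $n$ fixed, $\eps\to0$ and $\rho\to t\in(0,\infty]$. Every weak limit of the law of $\hat R_i^\top R_i$ has the form $\nu*q_t$ for a probability measure $\nu$. Consequently, there is a function $\omega_n$, with $\omega_n(\eps)\to0$ as $\eps\to0$, such that every problem and every estimator satisfy
\[
\E\dist^2(R_i,\hat R_i)\ge(1-\omega_n(\eps))\,\Theta_n(\rho).
\]
\end{theorem}

No uniform integrability of the scores is assumed. The proof splits the network into independent layers and gives the estimator extra information, which confines the error in each layer to a small ball.

\begin{proof}
\emph{Step 1: layers.} Put $\tau=\eps^{1/2}$, $\eta=\eps^{1/8}$ and $K=\lfloor\rho/\tau\rfloor$. Define bands and layers of nodes by
\begin{gather*}
B_k=\{k\tau\le h\le k\tau+\eps\}\quad(0\le k<K),\qquad B_K=\{h\ge K\tau\},\\
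S_k=\{(k-1)\tau+\eps<h<k\tau\}\quad(1\le k\le K).
\end{gather*}
Since $h$ changes by at most $\eps$ along an edge, every band is nonempty. For small $\eps$, every edge lies within a band or joins some $S_k$ to $B_{k-1}\cup S_k\cup B_k$. Choose $v_k\in B_k$ with $v_0\in A$ and $v_K=i$. We may assume $R_{v_0}=I$. Then $R_i=g_K\cdots g_1$, where $g_k=R_{v_k}R_{v_{k-1}}^\top$.

Reveal $R_vR_{v_k}^\top$ for all $k$ and all $v\in B_k$. Measurements within a band then carry no information. A measurement $H_{uv}$ with $u$ in a layer and $v\in B_k$ becomes a measurement of $R_uR_{v_k}^\top$ with the same noise. We obtain $K$ synchronization problems, independent of each other and of what was revealed. The $k$th has nodes $S_k\cup\{v_{k-1},v_k\}$ and rotations $R_uR_{v_{k-1}}^\top$, with $v_{k-1}$ anchored at $I$.

Let $\tilde h$ be $h$ truncated to the interval $[(k-1)\tau+\eps,k\tau]$. Integrating the second identity of~\eqref{eq:network} over this interval gives
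\[
\sum_ec_e|\nabla_e\tilde h|^2\le\sum_ec_e|\nabla_eh||\nabla_e\tilde h|=\tau-\eps .
\]
By Dirichlet's principle, the effective conductance from $v_k$ to $v_{k-1}$ in the $k$th problem is at most $1/(\tau-\eps)$.

\emph{Step 2: small errors.} Add to the $k$th problem a direct measurement of $g_k$, with noise density proportional to $(\eta^2-|g|^2)_+^2$. Its Fisher information is $O(\eta^{-2})=o(1/\tau)$, so the resistance remains at least $(1-o(1))\tau$. Let $Y_k$ denote the data of this problem. Given $Y_k$, the rotation $g_k$ lies in a ball of radius $\eta$. For small $\eta$, its conditional law therefore has a unique Riemannian center of mass $m_k$~\cite{Karcher}, and
\[
g_k=m_ke^{X_k},\qquad\E[X_k\mid Y_k]=0,\qquad\|X_k\|\le3\eta .
\]
Conjugating all the variables of the $k$th problem by an element of $\On$ preserves their joint law. Hence the law of $X_k$ is invariant under conjugation, and its covariance is $t_kI_d$ for some $t_k=O(\eta^2)$. Theorem~\ref{thm:main}, applied to the estimator $m_k$, and~\eqref{eq:resum} give $t_k\ge(1-o(1))\tau$ uniformly in $k$. Thus $T:=\sum_kt_k\ge(1-o(1))\rho$.

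\emph{Step 3: the product.} Fix a nontrivial irreducible $\Pi$, and let $P_k=\E[\Pi(e^{X_k})\mid Y_k]$. Constants now depend on $\Pi$. By Taylor's formula, $\|P_k-I\|=O(\E[\|X_k\|^2\mid Y_k])=O(\eta^2)$. With Schur's lemma and one more term of the expansion, we get
\[
\E P_k=a_kI,\qquad a_k=1-\tfrac12C_\Pi t_k+O(\eta t_k),\qquad\E\|P_k-a_kI\|^2=O(\eta^2t_k).
\]
Let $M_k=m_k\cdots m_1$ and $Q_k=\Pi(M_k)^{-1}\E[\Pi(g_k\cdots g_1)\mid Y_1,\ldots,Y_k]$, with $M_0=I$ and $Q_0=I$. Then $Q_k$ has operator norm at most $1$, and by independence
\[
Q_k=a_kQ_{k-1}+\Pi(M_{k-1})^{-1}(P_k-a_kI)\,\Pi(M_{k-1})\,Q_{k-1}.
\]
The last term is centered given $Y_1,\ldots,Y_{k-1}$. For small $\eta$ we have $|a_k|^2\le1-C_\Pi t_k/2$, so $r_k=\E\|Q_k-a_1\cdots a_kI\|^2$ satisfies
\[
r_k\le(1-\tfrac12C_\Pi t_k)\,r_{k-1}+O(\eta^2t_k).
\]
By induction $r_k=O(\eta^2)$, uniformly in $k$. Also $a_1\cdots a_K=\exp(-\frac12C_\Pi T(1+O(\eta)))$. It follows that $Q_K-e^{-C_\Pi T/2}I\to0$ in $L^2$.

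Conditioning on all the information given to the estimator, we find
\[
\E\,\Pi(\hat R_i^\top R_i)=\E\big[\Pi(\hat R_i^\top M_K)Q_K\big]=e^{-C_\Pi T/2}\,\E\,\Pi(\hat R_i^\top M_K)+o(1).
\]
Pass to a subsequence along which $T\to T_\infty\in[t,\infty]$ and the law of $\hat R_i^\top M_K$ tends to some $\nu'$. By the Peter--Weyl theorem, the law of $\hat R_i^\top R_i$ tends to $\nu'*q_{T_\infty}$. This has the required form, by the semigroup property.

\emph{Step 4: uniformity.} If the last claim failed, there would be a sequence with $\eps\to0$ and $\rho\to t\in[0,\infty]$ along which the ratio of the risk to $\Theta_n(\rho)$ stays below a constant less than $1$. For $t>0$ this contradicts the first claim, since $|g|^2$ has mean at least $\Theta_n(t)$ under $\nu*q_t$. For $t=0$ it contradicts Theorem~\ref{thm:main}, \eqref{eq:resum} and $\Theta_n(\rho)\le d\rho$.
\end{proof}

\section{Comments on the bounds, and consequences}\label{sec:comments}

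Theorem~\ref{thm:main} is optimal over all noise densities. We now prescribe the density. Let $f$ be smooth, positive and spectral, with $\int\trace(Z)f(Z)\dmu(Z)>0$. The Langevin densities, proportional to $e^{\kappa\trace Z}$ with $\kappa>0$, are examples. For $0<p\le1$, the density $f_p=pf+1-p$ describes a fraction $1-p$ of outliers.

\subsection{The CRB is achievable on complete graphs}

\begin{theorem}[achievability]\label{thm:ach}
Consider the complete graph on $N$ nodes, with noise density $f_p$ and $w=J(f_p)$. As $p^2N\to\infty$, for $i\ne j$,
\[
\inf_{\hat T}\ \sup_{R_1,\ldots,R_N}\E\big[\dist^2(R_iR_j^\top,\hat T)\mid R_1,\ldots,R_N\big]=\Big(1+O\big((p^2N)^{-1/2}\big)\Big)\frac{2d^2}{wN}.
\]
The implicit constant depends only on $n$ and $f$.
\end{theorem}
\begin{proof}
Here $w=p^2\int\|\grad f\|^2/f_p\dmu$ is of order $p^2$, and $\rho_{ij}=2d/(wN)$. The lower bound follows from Theorem~\ref{thm:free} and~\eqref{eq:resum}. The upper bound is proved in Appendix~\ref{app:ach}.
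\end{proof}

The condition $p^2N\to\infty$ is also necessary for the risk to vanish, by Theorem~\ref{thm:free}. If $p^2N\to0$, the same theorem shows that no estimator is asymptotically better than a random guess.

\subsection{The heat kernel bound is optimal for each noise model}

\begin{corollary}
Fix $f$ as above and $t\in(0,\infty)$. There is a sequence of simple graphs with noise density $f$ and weight $J(f)$ on every edge, such that $\eps\to0$, $\rho\to t$, and the minimax risk for $R_i$ tends to $\Theta_n(t)$. On these graphs, \eqref{eq:main3} is also asymptotically attained.
\end{corollary}
\begin{proof}
Join $K$ complete graphs on $m$ nodes in series, with consecutive ones sharing one node. Put the anchor at one end and $i$ at the other. Each block has resistance $\eps=2d/(J(f)m)$. Let $m\to\infty$ with $K\eps\to t$.

In each block, apply the estimator of Theorem~\ref{thm:ach} to $(g_uH_{uv}g_v^\top)$ and then undo the transformation. Here the $g_v$ are uniform on $\On$, conditioned to have equal determinants. For a block with end nodes $u,v$, the error $D=R_u^\top\hat TR_v$ then has a law which does not depend on the rotations and is invariant under conjugation by $\On$. Moreover $\E\|D-I\|^2\le\E|D|^2\le(1+o(1))d\eps$. So $\E D=\alpha I$ with $\alpha\ge1-(1+o(1))(n-1)\eps/4$.

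Multiply the block estimates to obtain $\hat R_i$. The error $R_i^\top\hat R_i$ is a product of $K$ independent copies of $D$, so
\[
\liminf\E\trace(\hat R_i^\top R_i)\ge ne^{-(n-1)t/4}.
\]
By Theorem~\ref{thm:conv}, any limit law is some $\nu*q_t$, whose mean trace is $e^{-(n-1)t/4}\int\trace\,\mathrm d\nu$. This forces $\nu$ to be the point mass at $I$. The error thus converges in law to $q_t$, which gives asymptotic equality in~\eqref{eq:main3}. If $Q$ is a minimizer in the definition of $\Theta_n(t)$, the estimator $\hat R_iQ$ has constant risk tending to $\Theta_n(t)$.
\end{proof}

\section{Conclusions and perspectives}

We found the best lower bound that effective resistance imposes on the risk for one rotation, or one relative rotation, over the whole range of noise levels. It is $\Phi_n(\rho)$ in general. For isotropic noise and small potential drops it becomes $\Theta_n(\rho)$, whichever noise model of Section~\ref{sec:comments} is used.

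Our bounds concern average and minimax risks, and we make no claim about covariance matrices in the semidefinite order. They are optimal as functions of the resistance, which does not mean that they are attained on each graph. We have not determined the optimal bound for an individual weighted graph with cycles. Nor do we know whether, for a fixed noise density as in Section~\ref{sec:comments}, the CRB is attained on every sequence of graphs whose largest effective resistance tends to zero.

\appendix

\section{Proof of formula~\eqref{eq:formula}}\label{app:formula}

Let $\Lambda(\sigma)=\min_{j\geq0}\{\varphi(j)+\sigma^2j\}$. By Lemma~\ref{lem:phi}, $\varphi$ has a supporting line of negative slope at each $j>0$. Hence $\varphi(j)=\max_{\sigma>0}\{\Lambda(\sigma)-\sigma^2j\}$, and it suffices to show that
\begin{equation}\label{eq:Lambda}
\Lambda(\sigma)=\sum_{k\in\mathcal K_n}\lambda_k(\sigma)-db\sigma^2 .
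\end{equation}
By the same lemma and smoothing, $\Lambda(\sigma)$ is the infimum of $\int(4\sigma^2\|\grad\psi\|^2+|g|^2\psi^2)\dmu$ over smooth real spectral functions $\psi$ with $\int\psi^2\dmu=1$.

Let $m=\lfloor n/2\rfloor=|\mathcal K_n|$. Let $\theta_1,\ldots,\theta_m\in[0,\pi]$ be the rotation angles of $g$, and put $x_l=\sqrt2\,\theta_l\in[0,a]$. These are orthonormal coordinates on a maximal torus, which meets the conjugacy classes orthogonally. Thus $|g|^2=\|x\|^2$ and $\|\grad\psi\|=\|\nabla_x\psi\|$. Set $\chi_k(\theta)=\cos(k\theta/2)$ for even $k$ and $\chi_k(\theta)=\sin(k\theta/2)$ for odd $k$. Weyl's integration formula says that under $\mu$ the unordered angles have density proportional to $\delta^2$, where
\[
\delta=\det\big(\chi_k(\theta_l)\big)_{k\in\mathcal K_n,\ 1\le l\le m}.
\]
Since $\sum_{k\in\mathcal K_n}k^2=\binom n3=2db$, we have $-4\Delta_x\delta=db\,\delta$. On each face of $[0,a]^m$, either $\delta$ or its normal derivative vanishes. Integration by parts therefore gives, for $u=\delta\psi$,
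\[
\int\big(4\sigma^2\|\nabla\psi\|^2+\|x\|^2\psi^2\big)\delta^2\,\mathrm dx=\int\big(4\sigma^2\|\nabla u\|^2+\|x\|^2u^2\big)\,\mathrm dx-db\sigma^2\int u^2\,\mathrm dx .
\]
The function $u$ is antisymmetric, and for odd $n$ it vanishes on the faces $x_l=0$. Consider $L_\sigma$ on $[0,a]$, with a Neumann condition at $a$, and at $0$ a Neumann condition for even $n$ or a Dirichlet condition for odd $n$. Its eigenvalues are the $\lambda_k(\sigma)$ with $k\equiv n \pmod 2$. The least Rayleigh quotient of an antisymmetric function of $m$ variables is the sum of the lowest $m$ of them. This proves ``$\ge$'' in~\eqref{eq:Lambda}.

Conversely, determinants formed from $m$ functions $\chi_k$ with $k\equiv n\pmod2$ span a dense subspace of the antisymmetric form domain. Each is $\delta$ times a symmetric polynomial in the $\cos\theta_l$, because antisymmetric polynomials are divisible by the Vandermonde determinant. Such a symmetric polynomial is a smooth spectral function. This proves ``$\le$''.\qed

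\section{Curvature terms}\label{app:curv}

On the whole line, $L_\sigma$ has eigenvalues $\lambda_k^0=2\sigma(2k+1)$, and $\sum_{k\in\mathcal K_n}\lambda_k^0=2d\sigma$. We first bound the effect of the boundary at $\pm a$, which corresponds to the cut locus.

\begin{lemma}\label{lem:eig}
If $\lambda_k^0\le15/2$, then $(1-\gamma(\sigma))\lambda_k^0\le\lambda_k(\sigma)\le\lambda_k^0$, where $\gamma(\sigma)=2.56/\sinh(3.75/\sigma)$.
\end{lemma}
\begin{proof}
On the span of the first $k+1$ eigenfunctions on the line, $\int(4\sigma^2y'^2+(x^2-\lambda_k^0)y^2)\le0$. The integrand is nonnegative outside $[-a,a]$. Restriction and the min-max principle give the upper bound.

Write $\lambda=\lambda_k(\sigma)$, $x_0^2=15/2$ and $r(x)=\sqrt{x^2-x_0^2}$. Direct evaluation gives
\[
\frac{2r(a)}{x_0}<2.56,\qquad\int_{x_0}^ar=\frac12\Big(a\,r(a)-x_0^2\log\frac{a+r(a)}{x_0}\Big)>3.75 .
\]
Let $y_1,y_2$ solve $L_\sigma y=\lambda y$ on $[x_0,a]$, with $(y,y')(a)$ equal to $(1,0)$ and $(0,-1)$ respectively. Let $S(x)=\int_x^ar/(2\sigma)$. Since $r$ is increasing and $\lambda\le x_0^2$, the functions $\cosh S$ and $2\sigma\sinh S/r(a)$ satisfy $4\sigma^2y''\le(x^2-\lambda)y$. They have the same data at $a$ as $y_1$ and $y_2$, so by comparison they are at most $y_1$ and $y_2$. Hence $y_1(x_0)y_2(x_0)\ge\sigma\sinh(3.75/\sigma)/r(a)$.

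Minimize $\int_{x_0}^a(4\sigma^2y'^2+(x^2-\lambda)y^2)$ subject to $y(x_0)=1$. The minimum is $-4\sigma^2y_1'(x_0)/y_1(x_0)$. Under the extra constraint $y(a)=0$, it is $-4\sigma^2y_2'(x_0)/y_2(x_0)$. The Wronskian is constant, so the two minima differ by
\[
\frac{4\sigma^2}{y_1(x_0)y_2(x_0)}\le2\sigma x_0\gamma(\sigma).
\]

Now let $y$ lie in the span of the first $k+1$ Neumann eigenfunctions. Define $\tilde y$ by keeping $y$ on $[-x_0,x_0]$, continuing it continuously by multiples of $y_2(|x|)$ up to $\pm a$, and by zero beyond. The map $y\mapsto\tilde y$ is linear, and it is injective because $y$ is analytic. By the preceding estimate,
\[
\int_{\mathbb R}\big(4\sigma^2\tilde y'^2+(x^2-\lambda)\tilde y^2\big)\le2\sigma x_0\gamma(\sigma)\sum_\pm y(\pm x_0)^2\le\gamma(\sigma)\int_{\mathbb R}\big(4\sigma^2\tilde y'^2+x^2\tilde y^2\big).
\]
The last step uses $2\sigma x_0\tilde y(x_0)^2\le\int_{x_0}^\infty4\sigma x|\tilde y\tilde y'|$ and its mirror image. The min-max principle on the line gives $(1-\gamma(\sigma))\lambda_k^0\le\lambda$.
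\end{proof}

\subsection{Proof of~\eqref{eq:resum}}
Let $\tilde\rho=\rho/(1+b\rho)$ be small. For $\sigma\le2\tilde\rho$, Lemma~\ref{lem:eig} bounds the expression in~\eqref{eq:formula} above by $d(2\sigma-\sigma^2/\tilde\rho)$. This is at most $d\tilde\rho$, and it vanishes at $\sigma=2\tilde\rho$. At $\sigma=\tilde\rho$, the expression is at least $d\tilde\rho(1-2\gamma(\tilde\rho))>0$. By~\eqref{eq:Lambda} it is concave in $\sigma^2$, so its maximum lies in $(0,2\tilde\rho)$. Thus $d\tilde\rho(1-2\gamma(\tilde\rho))\le\Phi_n(\rho)\le d\tilde\rho$.\qed

\subsection{Proof of~\eqref{eq:exact} for $n\ge4$}
Put $z=b\rho$. Since $\Phi_n$ increases and $\rho(1-b\rho)$ decreases for $z\geq1/2$, we may assume $z\le1/2$. Take $\sigma=\rho(1-z)\le1/(4b)$. For $k\in\mathcal K_n$ we have $\lambda_k^0\le3(2n-3)/(n-2)\le15/2$. By~\eqref{eq:formula} and Lemma~\ref{lem:eig},
\[
\Phi_n(\rho)\ge d\sigma\big(1+z^2-2\gamma(\sigma)\big).
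\]
It remains to check that $2\gamma(\sigma)\le z^2$. Let $t=1/z+1/(1-z)\ge4$. Then $1/\sigma=bt\ge t/3$ and $1/z\le t-1$, so it suffices that $5.12(t-1)^2\le\sinh(1.25t)$. This holds at $t=4$, and for $t\geq4$ the right-hand side has the larger logarithmic derivative.\qed

\subsection{Proof of~\eqref{eq:exact} for $n=3$}
We may again assume $b\rho\le1/2$, that is, $\rho\le3$. For $\sigma\le9/8$, set
\[
s=\frac{\pi^2}{2\sigma},\qquad\beta=\frac{2s-1}{1+2s/3}\,e^{-4s/3},\qquad y=x\big(e^{-x^2/(4\sigma)}+\beta e^{x^2/(12\sigma)}\big).
\]
Then $y>0$ on $(0,a]$ and $y(0)=y'(a)=0$. With $t=x^2/(3\sigma)$,
\[
(6\sigma-L_\sigma)y=\beta\sigma\big(8-\tfrac83t\big)e^t\,xe^{-x^2/(4\sigma)}\le20\beta\sigma y\qquad\text{on }[0,a],
\]
because the maximum of $(8-\frac83t)e^t$ is $8e^2/3<20$. Integrating against the eigenfunction of $\lambda_1$, which is positive on $(0,a]$, gives $\lambda_1(\sigma)\ge\sigma(6-20\beta)$.

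If $\rho\le3/2$, take $\sigma=\rho(1-\rho/6)$. Then~\eqref{eq:formula} gives $\Phi_3(\rho)\ge3\sigma+\sigma(\rho^2/12-20\beta)$. As $\beta\le3e^{-4s/3}$, it suffices that
\[
\rho^2\exp\Big(\frac{2\pi^2}3\Big(\frac1\rho+\frac1{6-\rho}\Big)\Big)\ge720 .
\]
The left-hand side decreases on $(0,3/2]$ and exceeds $770$ at $3/2$.

If $3/2\le\rho\le3$, take $\sigma=9/8$. Then $\beta<0.006$, so $\Phi_3(\rho)\ge5.98-3.8/\rho$. Finally,
\[
\rho\big(5.98-3.8/\rho-3\rho+\rho^2/2\big)=\tfrac12(\rho-2)^3+0.2-0.02\rho>0 .
\]
This completes the proof of~\eqref{eq:exact}.\qed

\subsection{The case $n=2$}
Let $f$ be proportional to $e^{-x^2/(2\sigma)}$ on the circle $[-a,a]$, and let $v$ be its second moment. Then $v<\sigma$ and $J(f)=v/\sigma^2$, so $v<1/J(f)$. As $\sigma$ varies, $J(f)$ takes all positive values. Hence $\Phi_2(\rho)<\rho$.\qed

\section{Proof of the upper bound in Theorem~\ref{thm:ach}}\label{app:ach}

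Fix the rotations. Let $m=N-2$ and $\delta=1/(p^2m)\le1$. Indices $u,v$ range over the $m$ nodes other than $i$ and $j$. Constants depend only on $n$ and $f$, and $O_{L^2}(\delta)$ denotes a random term whose $L^2$ norm is $O(\delta)$. By isotropy, the noise has mean $p\zeta I$, where $\zeta>0$ depends only on $f$.

\emph{Step 1: the other nodes.} Let $(\hat R_v)$ maximize $\sum_{u\ne v}\langle H_{uv},\hat R_u\hat R_v^\top\rangle$ over $\SOn^m$. Consider the block matrices $X=(R_uR_v^\top)$ and $\hat X=(\hat R_u\hat R_v^\top)$. Let $\Xi$ have off-diagonal blocks $H_{uv}-p\zeta R_uR_v^\top$ and zero diagonal blocks. Optimality gives
\[
\tfrac12p\zeta\|\hat X-X\|^2\le\langle\Xi,\hat X-X\rangle\le\sqrt{2n}\,\|\Xi\|_{\mathrm{op}}\|\hat X-X\| .
\]
The blocks of $\Xi$ above the diagonal are independent, centered and bounded. Hoeffding's inequality and a net of the unit sphere give $\E\|\Xi\|_{\mathrm{op}}^4=O(m^2)$.

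Choose $Q\in\SOn$ to minimize $\alpha=\frac1m\sum_v\|D_v-I\|^2$, where $D_v=R_v^\top\hat R_vQ^\top$. Comparing with the choices $Q=R_u^\top\hat R_u$ gives $\alpha\le m^{-2}\|\hat X-X\|^2$. With the first-order condition for $Q$, we obtain
\begin{equation}\label{eq:alpha}
\E\alpha^2=O(\delta^2),\qquad\sum_v\sk(D_v)=0 .
\end{equation}

\emph{Step 2: a scoring step at node $i$.} We estimate $T_i=R_iQ$ from
\[
Y_v=H_{iv}\hat R_v=Z_vD_v'T_i,\qquad D_v'=R_iD_vR_i^\top .
\]
The $Z_v$ are independent with density $f_p$, and are independent of Step 1. Let $T_i^0$ be a rotation nearest to $\bar Y=(mp\zeta)^{-1}\sum_vY_v$. Write $T_i^0=e^\xi T_i$ with $\|\xi\|=\dist(T_i^0,T_i)$. Since $\|T_i^0-T_i\|\le2\|\bar Y-T_i\|$, \eqref{eq:alpha} gives $\E\|\xi\|^4=O(\delta^2)$.

Let $s$ be the score of $f_p$ and let $\psi=-(d/w)s$. Since $w$ is of order $p^2$ and $f_p\ge\min f$, the function $\psi$ and its derivatives of any fixed order are $O(1/p)$. Define
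\[
\hat T_i=\exp\Big(\frac1m\sum_v\psi\big(Y_v(T_i^0)^\top\big)\Big)T_i^0=\exp\big(F(e^{-\xi})\big)e^\xi T_i,\qquad F(g)=\frac1m\sum_v\psi(Z_vD_v'g).
\]

Let $\bar\psi(g)=\E\psi(Z_vg)$. As $\int\psi\dmu=0$, we have $\bar\psi(g)=p\int\psi(Zg)f(Z)\dmu(Z)$, so $\bar\psi$ has bounded second derivatives. Also $\bar\psi(I)=0$, and the derivative of $\bar\psi$ at $I$ along $\Omega\in\son$ is $(d/w)\E[s\langle s,\Omega\rangle]=\Omega$. Hence $\bar\psi(g)=\sk(g)+O(\|g-I\|^2)$. By~\eqref{eq:alpha}, the function $\bar F(g)=\frac1m\sum_v\bar\psi(D_v'g)$ satisfies
\[
\bar F(e^{-\xi})=-\xi+O(\alpha+\|\xi\|^2)=-\xi+O_{L^2}(\delta).
\]

Given Step 1, $\tilde F=F-\bar F$ is an average of $m$ independent centered functions. Each has norm $O(1/p)$ in a Sobolev space $H^k$ with $k>1+d/2$. This is a Hilbert space embedded in $C^1$, so $\E\|\tilde F\|_{C^1}^4=O(\delta^2)$. Therefore $\tilde F(e^{-\xi})=\tilde F(I)+O_{L^2}(\delta)$. Let $S_i=\frac1m\sum_v\psi(Z_v)$. The difference $\tilde F(I)-S_i$ is an average of conditionally independent centered terms of size $O(\|D_v-I\|/p)$, so it is $O_{L^2}(\delta)$ as well. Altogether,
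\[
F(e^{-\xi})=-\xi+S_i+O_{L^2}(\delta).
\]
Since $\E\|S_i\|^4=O(\delta^2)$ and $\dist(e^{S_i-\xi}e^\xi,e^{S_i})=O(\|S_i\|^2+\|\xi\|^2)$, we conclude that $\dist(\hat T_i,e^{S_i}T_i)=O_{L^2}(\delta)$.

\emph{Step 3: the relative rotation.} Construct $\hat T_j$ in the same way and set $\hat T=\hat T_i\hat T_j^\top$. Let $T=R_iR_j^\top=T_iT_j^\top$. The exponential map is $1$-Lipschitz, so
\[
\dist(\hat T,T)\le\|S_i-TS_jT^\top\|+O_{L^2}(\delta).
\]
The variables $S_i$ and $S_j$ are independent and centered, each with second moment $d^2/(wm)$, which is of order $\delta$. The risk is therefore at most $(1+O(\sqrt\delta))\,2d^2/(wN)$, uniformly in the rotations.\qed

\begin{thebibliography}{99}\small
\bibitem{AB} E.~Abbe and E.~Boix. An information-percolation bound for spin synchronization on general graphs. arXiv:1806.03227.
\bibitem{AMMSS} E.~Abbe, L.~Massouli\'e, A.~Montanari, A.~Sly and N.~Srivastava. Group synchronization on grids. arXiv:1706.08561.
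\bibitem{BH} P.~Barooah and J.~P. Hespanha. Estimation on graphs from relative measurements. \emph{IEEE Control Syst. Mag.} 27, 2007.
\bibitem{Bickel} P.~J. Bickel. Minimax estimation of the mean of a normal distribution when the parameter space is restricted. \emph{Ann. Statist.} 9, 1981.
\bibitem{BB} S.~Bonnabel and A.~Barrau. An intrinsic Cram\'er--Rao bound on Lie groups. arXiv:1506.05662.
\bibitem{BSAB} N.~Boumal, A.~Singer, P.-A. Absil and V.~D. Blondel. Cram\'er--Rao bounds for synchronization of rotations. \emph{Inf. Inference} 3(1):1--39, 2014. arXiv:1211.1621.
\bibitem{CO} W.-N. Chen and A.~\"Ozg\"ur. $L_q$ lower bounds on distributed estimation via Fisher information. arXiv:2402.01895.
\bibitem{GZ1} C.~Gao and A.~Y. Zhang. Exact minimax estimation for phase synchronization. arXiv:2010.04345.
\bibitem{GZ2} C.~Gao and A.~Y. Zhang. Optimal orthogonal group synchronization and rotation group synchronization. arXiv:2109.13491.
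\bibitem{GS} C.~Garban and T.~Spencer. Continuous symmetry breaking along the Nishimori line. arXiv:2109.01617.
\bibitem{GL} R.~D. Gill and B.~Y. Levit. Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} 1:59--79, 1995.
\bibitem{Hajek} J.~H\'ajek. A characterization of limiting distributions of regular estimates. \emph{Z. Wahrsch. Verw. Gebiete} 14, 1970.
\bibitem{Hayashi} M.~Hayashi. Fourier analytic approach to quantum estimation of group action. arXiv:1209.3463.
\bibitem{Howard} S.~D. Howard, D.~Cochran, W.~Moran and F.~R. Cohen. Estimation and registration on graphs. Preprint, 2010.
\bibitem{Jupp} P.~E. Jupp. A van Trees inequality for estimators on manifolds. \emph{J. Multivariate Anal.} 101, 2010.
\bibitem{Karcher} H.~Karcher. Riemannian center of mass and mollifier smoothing. \emph{Comm. Pure Appl. Math.} 30, 1977.
\bibitem{KC} S.~Khan and G.~S. Chirikjian. Parameter estimation on homogeneous spaces. arXiv:2411.00258.
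\bibitem{LP} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.
\bibitem{MS} O.~A. McBryan and T.~Spencer. On the decay of correlations in $\SOn$-symmetric ferromagnets. \emph{Comm. Math. Phys.} 53, 1977.
\bibitem{Singer} A.~Singer. Angular synchronization by eigenvectors and semidefinite programming. \emph{Appl. Comput. Harmon. Anal.} 30:20--36, 2011.
\bibitem{Smith} S.~T. Smith. Covariance, subspace, and intrinsic Cram\'er--Rao bounds. \emph{IEEE Trans. Signal Process.} 53, 2005.
\bibitem{Tsang} M.~Tsang. Physics-inspired forms of the Bayesian Cram\'er--Rao bound. arXiv:2007.04849.
\bibitem{Wahl} M.~Wahl. Lower bounds for invariant statistical models with applications to principal component analysis. arXiv:2005.06869.
\bibitem{Young} E.~H. Young. The augmented van Trees inequality. arXiv:2603.04686.
\bibitem{Zhang} A.~Y. Zhang. Exact minimax optimality of spectral methods in phase synchronization and orthogonal group synchronization. arXiv:2209.04962.
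\end{thebibliography}

\end{document}
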